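\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=(\roman*)}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{asm}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathsf{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cop}{\mathrm{copy}}
\newcommand{\del}{\mathrm{del}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\es}{\mathsf{es}}
\newcommand{\samp}{\mathsf{samp}}
\newcommand{\PBS}{\mathsf{Partial}(\mathsf{BorelStoch})}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\pair}[1]{\langle #1\rangle}

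\title{A Short Proof of the Glivenko--Cantelli Theorem\\ in Categorical Probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fritz, Gonda, Lorenzin, Perrone and Shah Mohammed derived a synthetic Glivenko--Cantelli theorem from two axioms for sampling from an empirical measure. Their proof first establishes a de Finetti theorem and deduces the existence of distribution objects from it.

We give a shorter proof that runs in the opposite direction. A two-line computation from the axioms shows that an IID sequence is independent of its own resample. After one idempotent is split, both Glivenko--Cantelli equations are immediate, and comparing them yields the distribution object. The proof uses positivity once and needs no de Finetti theorem. In an appendix, which the main proof does not use, we also shorten the verification of the axioms for standard Borel spaces.
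\end{abstract}

\tableofcontents

\section{Introduction}

An infinite sequence of independent samples from a distribution $p$ almost surely determines $p$, namely as its \textbf{empirical measure}
\[
  \lim_{n\to\infty}\tfrac1n(\delta_{x_1}+\dots+\delta_{x_n}).
\]
On the real line, with the limit taken uniformly over half-lines, this is the Glivenko--Cantelli theorem.

Fritz, Gonda, Lorenzin, Perrone and Shah Mohammed \cite{source} found a categorical form of this statement. They axiomatize a partial morphism $\es:X^\N\to X$ that draws one sample from the empirical measure of its input. Under suitable assumptions on the category, they construct an object $PX$ of distributions, so that $p:A\to X$ corresponds to a non-random morphism $p^\sharp:A\to PX$. Their main theorem \cite[Theorem 4.7]{source} says that the empirical measure $\es^\sharp$ is a sufficient statistic for every exchangeable morphism, and that it equals $p^\sharp$ almost surely on IID samples from $p$.

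We prove this theorem, including the existence of $PX$, from the definitions (Theorem~\ref{thm:main}). Apart from routine facts about infinite products (Lemma~\ref{lem:basic}), the only preparation is Lemma~\ref{lem:key}.

\paragraph{The main idea.}
Draw an IID sequence $x$ with law $p$. Then draw two \textbf{resamples} $y$ and $z$, meaning sequences of independent samples from the empirical measure of $x$. The axioms say that resampling ignores finite reorderings of its input and preserves exchangeable laws, even jointly with side information. Two observations follow.
\begin{itemize}
\item Permuting $x$ does not change the law of $(x,z)$. So $x$ can be replaced by its resample, and $(x,z)$ has the law of $(y,z)$.
\item Taking $n$ terms from each of two resamples is the same as taking $2n$ terms from one. A single resample is IID with law $p$, so $y$ and $z$ are independent.
\end{itemize}
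Hence $x$ is independent of $z$: the empirical measure does not depend on the sequence. This is already a Glivenko--Cantelli theorem, and it does not mention $PX$.

To obtain $PX$, we split the resampling idempotent. The joint law of an IID sequence and its image in the splitting object can then be computed in two ways, by positivity and by the independence just shown. The two answers are the two equations of the theorem. Their agreement forces the image to be non-random, which is the essential property of a distribution object.

\paragraph{Related work.}
The only earlier proof we know is the one in \cite{source}. It also splits the resampling idempotent, and then proceeds in four stages.
\begin{enumerate}
\item The inclusion of the splitting is shown to be IID, by an induction that detaches one coordinate at a time along $X^\N\cong X\otimes X^\N$ and applies positivity at each step. This makes the splitting a de Finetti object \cite[Theorem 4.4]{source}.
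\item A separate theorem, adapted from Fritz and Lorenzin \cite{involutive}, turns de Finetti objects into distribution objects \cite[Section 2.6]{source}.
\item The splitting is expressed anew in terms of the distribution object \cite[Proposition 4.6]{source}.
\item Two more applications of positivity give the two equations \cite[Theorem 4.7]{source}.
\end{enumerate}
Our proof has no such induction, does not pass through de Finetti objects, and applies positivity once. We also omit the hypothesis of $\sigma$-continuity, although it plays no essential part in the original proof of this particular theorem either.

Several ingredients are borrowed. For $p=\es$, the first observation above is the argument by which \cite{source} shows that resampling is balanced. Regrouping $2n$ samples into two blocks is a device from stage (ii), where it is applied to the de Finetti object. Our comparison of the two equations is a variant of the fact, due to Fritz, Gonda, Lorenzin, Perrone and Stein \cite[Section 4]{supports}, that a split strong idempotent in a positive Markov category has a deterministic projection. That resampling is a strong idempotent, which is the case $p=\es$ of Lemma~\ref{lem:key}, is noted in \cite{source} as a consequence of stages (i)--(iii). What is new here is that the lemma has a direct proof from the two axioms, and that it can replace those stages.

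\paragraph{Brief outline.}
Section~\ref{sec:cats} recalls the setting. Section~\ref{sec:es} defines empirical sampling morphisms, proves the independence lemma and describes the measure-theoretic example. Section~\ref{sec:laws} proves the main theorem and its corollaries. The appendices check the axioms in the example, and are needed only to recover the classical statements.

\section{Quasi-Markov Categories}\label{sec:cats}

All notions in this section are those of \cite[Section 2]{source}; see also \cite{fritz,fritzrischel}. We use formulas in place of string diagrams, write composition as juxtaposition, and suppress associators and unitors.

\subsection{Basic Definitions}

A \textbf{CD category} is a symmetric monoidal category whose objects carry commutative comonoids $(\cop_X,\del_X)$ that respect $\otimes$. For morphisms $f,g$ with the same source, put
\[
  \pair{f,g}:=(f\otimes g)\,\cop .
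\]
This pairing is associative, and commutative up to the symmetry. A morphism $h$ is \textbf{copyable} if $\cop\,h=\pair{h,h}$, and \textbf{total} if $\del\,h=\del$. Identities, symmetries and composites of copyable morphisms are copyable. We use the rules
\[
  (u\otimes v)\pair{f,g}=\pair{uf,vg},
  \qquad
  \pair{f,g}\,h=\pair{fh,gh}\quad\text{for copyable }h
\]
without further comment.

\begin{defi}
A \textbf{quasi-Markov category} is a CD category in which $\pair{f,\del\,f}=f$ for all $f$. It is \textbf{positive} if
\[
  \pair{\id,g}\,f=\pair{f,gf}\qquad\text{whenever $gf$ is copyable.}
\]
An idempotent $e$ is \textbf{balanced} \cite{supports} if $\pair{\id,e}\,e=\pair{e,e}\,e$. It \textbf{splits} if $e=\iota\pi$ for some $\iota,\pi$ with $\pi\iota=\id$.
\end{defi}

\subsection{Kolmogorov Powers and Exchangeability}

A \textbf{Kolmogorov power} $X^\N$ is a limit of the diagram $\cdots\to X^3\to X^2\to X$ whose arrows delete the last factor. One requires that the projections $\pr_n:X^\N\to X^n$ are copyable and total, and that every functor $-\otimes Y$ preserves the limit. From now on, $\cC$ is a quasi-Markov category with Kolmogorov powers.

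For $p:A\to X$, the morphisms $p^{(n)}:=\pair{p,\dots,p}:A\to X^n$ form a cone, because $\pair{p,\del\,p}=p$. The \textbf{IID morphism} $p^{(\N)}:A\to X^\N$ is defined by $\pr_n\,p^{(\N)}=p^{(n)}$.

A finite permutation $\sigma$ of $\N$ induces a symmetry $\sigma_n:X^n\to X^n$ for all large $n$. Its action $X^\sigma:X^\N\to X^\N$ is defined by $\pr_nX^\sigma=\sigma_n\pr_n$ for these $n$. A morphism $f:A\to X^\N\otimes Y$ is \textbf{exchangeable in the first factor} if $(X^\sigma\otimes\id)f=f$ for all finite $\sigma$. For $Y=I$ we just call it \textbf{exchangeable}.

\begin{lem}[Routine facts]\label{lem:basic}\leavevmode
\begin{enumerate}
\item\label{it:monic} Two morphisms into $X^\N\otimes X^\N$ are equal if they agree after $\pr_n\otimes\pr_n$ for all large $n$.
\item\label{it:perm} Every $X^\sigma$ is copyable, and every $p^{(\N)}$ is exchangeable.
\item\label{it:nat} If $h$ is copyable, then $p^{(\N)}h=(ph)^{(\N)}$.
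\end{enumerate}
\end{lem}

\begin{proof}
(i) Deleting factors shows that they agree after every $\pr_k\otimes\pr_m$. Since tensoring preserves the limit, we can cancel first the $\pr_k$ and then the $\pr_m$.

(ii) For large $n$, both $\pr_n$ and $\pr_nX^\sigma=\sigma_n\pr_n$ are copyable. So $\cop\,X^\sigma$ and $\pair{X^\sigma,X^\sigma}$ agree after $\pr_n\otimes\pr_n$, and (i) applies. Moreover $\pr_nX^\sigma p^{(\N)}=\sigma_np^{(n)}=p^{(n)}$.

(iii) The marginals are $p^{(n)}h=(ph)^{(n)}$.
\end{proof}

\subsection{Representability}

A \textbf{distribution object} for $X$ is an object $PX$ with a morphism $\samp:PX\to X$ such that each $p:A\to X$ equals $\samp\,p^\sharp$ for exactly one copyable $p^\sharp:A\to PX$. By the Yoneda lemma, this is the same as a representation of $\cC(-,X)$ on the subcategory of copyable morphisms. In particular, it is unique up to a copyable isomorphism commuting with $\samp$, so nothing below depends on its choice.

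We call $PX$ \textbf{observational} if $\samp^{(\N)}$ is monic \cite{mossperrone}. If every object has an observational distribution object, then $\cC$ is \textbf{observationally representable}.

\section{Empirical Sampling Morphisms}\label{sec:es}

\subsection{The Definition and the Independence Lemma}

\begin{defi}[{\cite[Definition 3.1]{source}}]\label{def:es}
Let $\es:X^\N\to X$ be a morphism, and call
\[
  r:=\es^{(\N)}:X^\N\longrightarrow X^\N
\]
its \textbf{resampling} morphism. Then $\es$ is an \textbf{empirical sampling morphism} if it satisfies:
\begin{enumerate}
\item \textbf{Permutation invariance:} $\es\,X^\sigma=\es$ for every finite permutation $\sigma$.
\item \textbf{Empirical adequacy:} $(r\otimes\id_Y)f=f$ for every $f:A\to X^\N\otimes Y$ that is exchangeable in the first factor.
\end{enumerate}
\end{defi}

The next lemma needs no further assumption on $\cC$.

\begin{lem}[An IID sequence is independent of its resample]\label{lem:key}
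Let $\es$ be an empirical sampling morphism for $X$. For every $p:A\to X$, the IID morphism $q:=p^{(\N)}$ satisfies
\begin{equation}\label{eq:key}
  \pair{\id,r}\,q\;=\;\pair{r,r}\,q\;=\;\pair{q,q}.
\end{equation}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:basic}, $X^\sigma$ is copyable, $X^\sigma q=q$, and $rX^\sigma=(\es\,X^\sigma)^{(\N)}=r$. Therefore
\[
  (X^\sigma\otimes\id)\pair{\id,r}\,q=\pair{X^\sigma,rX^\sigma}\,q=\pair{\id,r}\,X^\sigma q=\pair{\id,r}\,q .
\]
So empirical adequacy applies to $\pair{\id,r}\,q$, and this gives the first equality. It also applies to $q$ and gives $rq=q$. Hence, for every $n$,
\[
  (\pr_n\otimes\pr_n)\pair{r,r}\,q=\es^{(2n)}q=\pr_{2n}\,rq=\pr_{2n}\,q=p^{(2n)}=(\pr_n\otimes\pr_n)\pair{q,q}.
\]
The second equality follows by Lemma~\ref{lem:basic}\ref{it:monic}.
\end{proof}

\subsection{Empirical Sampling for Standard Borel Spaces}\label{sec:borel}

This subsection is not used in the proof of the main theorem.

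The objects of $\PBS$ are standard Borel spaces. A morphism $f:A\to X$ is a Markov kernel defined on a measurable set $D_f\subseteq A$. A composite $gf$ is defined, by the usual integral, at those $a\in D_f$ with $f(D_g\mid a)=1$. This is a quasi-Markov category, and its Kolmogorov powers are the usual countable products \cite{partial}.

For $x\in\R^\N$, let $F^x_n(t):=\frac1n|\{i\le n: x_i\le t\}|$. Let $D$ be the set of $x$ for which $F^x_n$ converges uniformly. The limit is then the cumulative distribution function (CDF) of a probability measure $\mu_x$. Let $\overline D$ consist of those $x\in D$ for which
\[
  \frac1n\sum_{i\le n}|x_i|\to\int|t|\,\mu_x(\mathrm dt)\ \text{ in }[0,\infty],
  \qquad\text{and, if this is finite,}\qquad
  \frac1n\sum_{i\le n}x_i\to\int t\,\mu_x(\mathrm dt).
\]

\begin{thm}[Concrete empirical sampling {\cite[Sections 3.2 and 3.3]{source}}]\label{thm:concrete}
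With either domain $D$ or $\overline D$, the kernel $x\mapsto\mu_x$ is an empirical sampling morphism for $\R$ in $\PBS$. Moreover, every standard Borel space has an empirical sampling morphism.
\end{thm}

We give a short proof in Appendix~\ref{app:proof}.

\section{Synthetic Laws of Large Numbers}\label{sec:laws}

\subsection{Assumptions}

The following is \cite[Assumption 4.1]{source}, without $\sigma$-continuity and with Kolmogorov products required only for powers.

\begin{asm}\label{asm}
$\cC$ is a positive quasi-Markov category with Kolmogorov powers, its balanced idempotents split, and each of its objects has an empirical sampling morphism.
\end{asm}

\subsection{Representability and the Synthetic Glivenko--Cantelli Theorem}

We prove Theorems 4.4 and 4.7 of \cite{source} together.

\begin{thm}[Synthetic Glivenko--Cantelli theorem]\label{thm:main}
Under Assumption~\ref{asm}, $\cC$ is observationally representable. If $\es$ is an empirical sampling morphism for $X$, then every exchangeable $f:A\to X^\N$ and every $p:A\to X$ satisfy
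\begin{equation}\label{eq:GC}
  \pair{\id,\es^\sharp}\,f=\pair{\samp^{(\N)},\id}\,\es^\sharp f
  \qquad\text{and}\qquad
  \pair{\id,\es^\sharp}\,p^{(\N)}=\pair{p^{(\N)},p^\sharp}.
\end{equation}
\end{thm}

\begin{proof}
Since $r$ is IID, empirical adequacy gives $rr=r$. The first equality in \eqref{eq:key}, for $p=\es$, says that $r$ is balanced. So $r=\iota\pi$ with $\pi\iota=\id$, through an object that we name $PX$. Positivity, applied to $\pi\iota=\id$, gives
\begin{equation}\label{eq:pos}
  \pair{\id,\pi}\,\iota=\pair{\iota,\id}.
\end{equation}
\emph{Define} $\samp:=\pr_1\,\iota$, and $p^\sharp:=\pi\,p^{(\N)}$ for every $p:A\to X$. In particular, $\es^\sharp=\pi r=\pi$.

\emph{The two equations.}
An exchangeable $f$ satisfies $f=rf=\iota\pi f$. Precomposing \eqref{eq:pos} with $\pi f$, and postcomposing \eqref{eq:key} with $\id\otimes\pi$, we thus get
\begin{equation}\label{eq:two}
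  \pair{\id,\pi}\,f=\pair{\iota,\id}\,\pi f
  \qquad\text{and}\qquad
  \pair{\id,\pi}\,p^{(\N)}=\pair{p^{(\N)},p^\sharp}.
\end{equation}
It remains to show that $PX$ is a distribution object with the stated $p^\sharp$, and that $\iota=\samp^{(\N)}$.

\emph{Existence of factorizations.}
For $f=p^{(\N)}$, the left-hand sides in \eqref{eq:two} coincide. Hence $\pair{\iota,\id}\,p^\sharp=\pair{p^{(\N)},p^\sharp}$. Applying $\pi\otimes\id$ yields
\[
  \cop\,p^\sharp=\pair{p^\sharp,p^\sharp},
\]
so $p^\sharp$ is copyable. Also $\samp\,p^\sharp=\pr_1\,r\,p^{(\N)}=\pr_1\,p^{(\N)}=p$.

\emph{Uniqueness.}
For $p=\es$, we have just shown that $\pi$ is copyable and $\es=\samp\,\pi$. Lemma~\ref{lem:basic}\ref{it:nat} gives $r=\samp^{(\N)}\pi$, and therefore
\[
  \iota=r\iota=\samp^{(\N)}.
\]
If now $p=\samp\,g$ with $g$ copyable, the same lemma gives $p^\sharp=\pi\,\samp^{(\N)}g=\pi\iota g=g$.

Thus $PX$ is a distribution object. It is observational because $\samp^{(\N)}=\iota$ has the left inverse $\pi$. Finally, \eqref{eq:two} is \eqref{eq:GC}.
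\end{proof}

\begin{rem}[The role of the assumptions]
Positivity and splitting serve only to produce $PX$. Suppose, without assuming either, that $X$ has an empirical sampling morphism and an observational distribution object. Put $\iota:=\samp^{(\N)}$ and $\pi:=\es^\sharp$. By Lemma~\ref{lem:basic}\ref{it:nat}, $p^{(\N)}=\iota p^\sharp$ for all $p$, and in particular $r=\iota\pi$. Cancelling $\iota$ in $\iota\pi\iota=r\iota=\iota$ gives $\pi\iota=\id$, so $p^\sharp=\pi p^{(\N)}$. Now \eqref{eq:pos} follows by applying $\id\otimes\pi$ to \eqref{eq:key} with $p=\samp$. Hence \eqref{eq:two} and \eqref{eq:GC} still hold.
\end{rem}

\subsection{The de Finetti Theorem and the Strong Law of Large Numbers}

The de Finetti theorem, which precedes the Glivenko--Cantelli theorem in \cite{source}, is now a by-product.

\begin{cor}[Synthetic de Finetti theorem]
Under Assumption~\ref{asm}, $\samp^{(\N)}\otimes\id_Y$ is the joint equalizer of the morphisms $X^\sigma\otimes\id_Y$, for all objects $X$ and $Y$.
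\end{cor}

\begin{proof}
The morphism $\samp^{(\N)}\otimes\id=\iota\otimes\id$ is exchangeable in the first factor and split monic. Any $f$ exchangeable in the first factor equals $(\iota\otimes\id)(\pi\otimes\id)f$ by empirical adequacy.
\end{proof}

Recall that $u$ and $v$ are \textbf{$q$-almost surely equal} if $\pair{\id,u}\,q=\pair{\id,v}\,q$.

\begin{cor}[Synthetic strong law]
Under Assumption~\ref{asm}, let $p:I\to X$ and $m:PX\to Y$. Then $m\,\es^\sharp$ is $p^{(\N)}$-almost surely equal to the constant $m\,p^\sharp\,\del$.
\end{cor}

\begin{proof}
Apply $\id\otimes m$ to the second equation in \eqref{eq:GC}, and note that $p^{(\N)}\otimes mp^\sharp=\pair{\id,m\,p^\sharp\del}\,p^{(\N)}$.
\end{proof}

The classical theorems need only Lemma~\ref{lem:key} and Theorem~\ref{thm:concrete}. In contrast to \cite{source}, we therefore do not invoke the splitting theorem for idempotent Markov kernels from \cite{supports}.

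\begin{cor}[Standard Glivenko--Cantelli theorem and strong law]
Let $(x_i)$ be real IID random variables with law $p$. Almost surely, $F^x_n$ converges uniformly to the CDF of $p$. If $p$ has finite first moment, then also $\frac1n\sum_{i\le n}x_i\to\int t\,p(\mathrm dt)$ almost surely.
\end{cor}

\begin{proof}
Take $\es$ with domain $\overline D$, and let $q=p^{(\N)}$. Applying $\id\otimes\pr_1$ to \eqref{eq:key} gives $\pair{\id,\es}\,q=q\otimes p$. This means that $q(\overline D)=1$ and
\[
  \int_B\mu_x(T)\,q(\mathrm dx)=q(B)\,p(T)
\]
for all Borel sets $B\subseteq\overline D$ and $T\subseteq\R$. So $\mu_x(T)=p(T)$ almost surely for each $T$. Using half-lines with rational endpoints, we get $\mu_x=p$ almost surely. Both claims now follow from $x\in\overline D$.
\end{proof}

\appendix

\section{A Measure-Theoretic Preliminary}

The proof of Theorem~\ref{thm:concrete} in \cite{source} combines sixth-moment estimates, obtained through cumulants, with a maximal inequality. The maximal argument alone suffices. The following lemma is classical: its proof is Garsia's \cite{garsia}, with an invariant threshold as in Keane and Petersen \cite{keanepetersen}.

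\begin{lem}\label{lem:max}
Let $S$ be a measure-preserving map of a probability space. For a measurable function $g$ with values in $[0,\infty)$, put $g^*:=\limsup_n\frac1n\sum_{i=0}^{n-1}g\circ S^i$. Then $\E[g^*]\le\E[g]$. If $g\le1$, then the averages converge almost surely, and their limit has expectation $\E[g]$.
\end{lem}

\begin{proof}
We may assume $\E[g]<\infty$. For $K\in\N$, the function $\lambda:=\min(g^*,K)-1/K$ is bounded and $S$-invariant. Put $w:=g-\lambda$ and $M_n:=\max_{0\le k\le n}\sum_{i=0}^{k-1}w\circ S^i\ge0$. Separating the first term of a maximizing sum gives
\[
  M_n\le w\,1_{\{M_n>0\}}+M_n\circ S,
\]
so $\E[w\,1_{\{M_n>0\}}]\ge0$. Since $g^*>\lambda$, the sets $\{M_n>0\}$ increase to the whole space. Hence $\E[w]\ge0$, that is, $\E[\lambda]\le\E[g]$. Let $K\to\infty$.

If $g\le1$, apply this also to $1-g$. Then the lower limit of the averages has expectation at least $\E[g]\ge\E[g^*]$, which proves the last claim.
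\end{proof}

\section{Omitted Proof}\label{app:proof}

Step 2 below uses the counting argument of \cite[Appendix B]{source}, and Step 4 is the textbook quantile argument.

\begin{proof}[Proof of Theorem~\ref{thm:concrete}]
The set $D$ is Borel, by the uniform Cauchy criterion tested at rational points. The map $x\mapsto\mu_x$ is a kernel by the $\pi$-$\lambda$ theorem, so $\overline D$ is Borel too. Finite permutations leave $D$, $\overline D$ and $\mu$ unchanged.

If $f:A\to\R^\N\otimes Y$ is exchangeable in the first factor, then for $a\in D_f$ and measurable $U\subseteq Y$, the measure $f(-\times U\mid a)$ is a multiple of an exchangeable probability measure. For empirical adequacy, it thus suffices to prove
\begin{equation}\label{eq:goal}
  \Prob(\overline D)=1
  \qquad\text{and}\qquad
  \Prob=\int\mu_x^{\otimes\N}\,\Prob(\mathrm dx)
\end{equation}
for every exchangeable probability measure $\Prob$ on $\R^\N$. Such a $\Prob$ is preserved by the shift $S$, as one sees on cylinder sets. Let $\cI$ be the $\sigma$-algebra of Borel sets $B$ that satisfy $S^{-1}B=B$ and are invariant under finite permutations.

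\emph{Step 1: a limiting measure.}
Let $D_0\in\cI$ be the set of $x$ for which $G_x(s):=\lim_nF^x_n(s)$ exists for all $s\in\Q$ and is right continuous on $\Q$, with limits $0$ at $-\infty$ and $1$ at $+\infty$. Then $D\subseteq D_0$. Extend $\mu$ to $D_0$ by letting $\mu_x$ be the measure whose CDF restricts to $G_x$, and put $\mu_x:=\delta_0$ elsewhere. This is an $\cI$-measurable kernel that does not depend on $\Prob$.

By Lemma~\ref{lem:max}, the limits $G_x(s)$ exist almost surely, and $\E[G_x(s)]=\Prob(x_1\le s)$. The nonnegative quantities $G_x(s+1/k)-G_x(s)$, $G_x(-k)$ and $1-G_x(k)$ decrease in $k$, and their expectations tend to $0$. So they tend to $0$ almost surely, and $\Prob(D_0)=1$.

\emph{Step 2: the mixture formula.}
For rational $s_1,\dots,s_m$, bounded convergence gives
\[
  \E\Bigl[\prod_{j\le m}G_x(s_j)\Bigr]
  =\lim_n\frac1{n^m}\sum_{i_1,\dots,i_m\le n}\Prob(x_{i_j}\le s_j\ \forall j\le m)
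  =\Prob(x_j\le s_j\ \forall j\le m).
\]
The last step uses exchangeability and the fact that the proportion of tuples with a repeated index tends to $0$. This proves the second equation in \eqref{eq:goal}.

Apply it to the exchangeable measures $\Prob(-\mid B)$ for non-null $B\in\cI$, and take first marginals. This gives $\E[1_T(x_1)1_B]=\E[\mu_x(T)1_B]$ for all Borel $T\subseteq\R$ and $B\in\cI$. Consequently, every $(\text{Borel}\otimes\cI)$-measurable $h:\R\times\R^\N\to[0,\infty)$ satisfies
\begin{equation}\label{eq:cond}
  \E[h(x_1,x)]=\E[H],\qquad\text{where }H(x):=\int h(t,x)\,\mu_x(\mathrm dt).
\end{equation}

\emph{Step 3: averages.}
We claim that every such $h$ satisfies
\begin{equation}\label{eq:avg}
  \frac1n\sum_{i\le n}h(x_i,x)\longrightarrow H(x)\qquad\text{almost surely.}
\end{equation}
For $g(x):=h(x_1,x)$, the upper limit of the left-hand side is $g^*$, which is $\cI$-measurable. So $B:=\{H\le K,\ H<g^*\}$ lies in $\cI$. Lemma~\ref{lem:max} for $g1_B$ and \eqref{eq:cond} for $h1_B$ give
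\[
  \E[g^*1_B]\le\E[g1_B]=\E[H1_B]<\infty,
\]
which forces $\Prob(B)=0$. As $K$ is arbitrary, $g^*\le H$ almost surely. The same bound for $K-\min(h,K)$ shows that the lower limit in \eqref{eq:avg} is almost surely at least $\int\min(h(t,x),K)\,\mu_x(\mathrm dt)$. Letting $K\to\infty$ proves the claim.

\emph{Step 4: the domain.}
Write $F$ for the CDF of $\mu_x$, and $F_n$ for $F^x_n$. Fix $k$. The quantiles $c_j:=\min\{t:F(t)\ge j/k\}$, for $0<j<k$, are $\cI$-measurable. Put $c_0:=-\infty$ and $c_k:=\infty$. By \eqref{eq:avg} for the indicators of $\{t\le c_j\}$ and $\{t<c_j\}$, almost surely $F_n(c_j)\to F(c_j)$ and $F_n(c_j-)\to F(c_j-)$. For $c_j\le t<c_{j+1}$ we have
\[
  F_n(c_j)-F(c_{j+1}-)\;\le\;F_n(t)-F(t)\;\le\;F_n(c_{j+1}-)-F(c_j).
\]
Since $F(c_{j+1}-)-F(c_j)\le1/k$, it follows that $\limsup_n\sup_t|F_n(t)-F(t)|\le1/k$ almost surely. Hence $\Prob(D)=1$. Taking $h=\max(\pm t,0)$ in \eqref{eq:avg} gives $\Prob(\overline D)=1$, and \eqref{eq:goal} is proved.

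Finally, by Kuratowski's theorem any standard Borel space is isomorphic to a Borel set $X\subseteq\R$. Restrict $\mu$ to $\{x\in D\cap X^\N:\mu_x(X)=1\}$. By \eqref{eq:goal}, this permutation-invariant set has full measure for every exchangeable $\Prob$ concentrated on $X^\N$. So the restriction is an empirical sampling morphism for $X$.
\end{proof}

\end{document}
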